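\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\mathbf e}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf Large Electromagnetic Fields and the Two-species Vlasov-Maxwell-Landau System in a Periodic Box}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global smooth solutions of the two-species Vlasov-Maxwell-Landau system with Coulomb collisions are constructed for data arbitrarily far from equilibrium, with arbitrarily large electromagnetic fields. Every smooth, rapidly decaying, helically symmetric datum generates a global smooth solution. If a discrete symmetry excludes axial fields and the total momentum is less than the total mass, the solution converges to a Maxwellian faster than any power of time, and the particles absorb the whole field energy. The threshold on the momentum cannot be raised. These relaxing solutions are stable under three-dimensional perturbations with no symmetry and zero mean magnetic field. The proof combines the Guillen-Silvestre inequality for the Fisher information with a normal form for fast particles which rules out runaway.
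\end{abstract}

\section{Introduction and main results}

Consider a plasma made of two kinds of particles with equal masses and opposite charges, which undergo Coulomb collisions and generate their own electromagnetic field. It is described by the two-species Vlasov-Maxwell-Landau (VML) system
\begin{equation}\label{VML}
\begin{cases}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm(E+v\times B)\cdot\nabla_vF_\pm=Q(F_++F_-,F_\pm),\\
\partial_tE-\nabla_x\times B=-j[F],\qquad \partial_tB+\nabla_x\times E=0,\\
\nabla_x\cdot E=\varrho[F],\qquad \nabla_x\cdot B=0.
\end{cases}
\end{equation}
Here $F=(F_+,F_-)$, $\varrho[F]=\int(F_+-F_-)dv$, $j[F]=\int v(F_+-F_-)dv$, and
\[
Q(G,f)=\nabla_v\cdot\int_{\R^3}\Phi(v-v_*)\{G(v_*)\nabla f(v)-f(v)\nabla G(v_*)\}dv_*,\qquad
\Phi(z)=\frac1{|z|}\Big({\rm Id}-\frac{z\otimes z}{|z|^2}\Big).
\]
The physical constants, including the speed of light, are set to one. The velocity $v$ ranges over $\R^3$ and the position $x$ over $\mathbb T^3=(\R/L\mathbb Z)^3$. The period $L>0$ is arbitrary, and $dx$ has total mass one.

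We call $U=(F,E,B)$ \emph{admissible} if $F_\pm\ge0$ are smooth in $x$ with values in the Schwartz class in $v$, the fields are smooth, the last line of \eqref{VML} holds, and $\min_x\int(F_++F_-)dv>0$. A \emph{smooth solution} is a $C^1$ curve of admissible states solving \eqref{VML}. It conserves $\int B\,dx$ and
\[
\rho=\iint F_\pm,\qquad P=\iint v(F_++F_-)+\int E\times B,\qquad W=\iint|v|^2(F_++F_-)+\int(|E|^2+|B|^2).
\]
When $|P|<2\rho$, these numbers determine an equilibrium $U_\mu=(\mu,\mu,0,0)$ by
\begin{equation}\label{mu}
\mu(v)=\frac{\rho}{(2\pi T)^{3/2}}\exp\Big(-\frac{|v-u|^2}{2T}\Big),\qquad u=\frac P{2\rho},\qquad 2\rho(|u|^2+3T)=W.
\end{equation}
Note that $T>0$, since $|u|<1$ and $6\rho T=\iint|v-u|^2(F_++F_-)+\int(|E|^2+|B|^2-2u\cdot E\times B)$.

The basic question about \eqref{VML} is whether a plasma which starts far from $U_\mu$ stays smooth and relaxes to $U_\mu$. We study it in and near the following class. Let $\e_1,\e_2,\e_3$ be the standard basis, $R_\theta$ the rotation of angle $\theta$ about $\e_3$, and $k\in\frac{2\pi}L\mathbb Z\setminus\{0\}$. A state is \emph{helical} if
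\begin{equation}\label{helical}
F_\pm(x,v)=g_\pm(R_{-kx_3}v),\qquad E(x)=R_{kx_3}e,\qquad B(x)=R_{kx_3}h
\end{equation}
for some functions $g_\pm$ and vectors $e,h\in\R^3$. It is admissible precisely when $g_\pm\ge0$ are Schwartz functions with the same positive mass. A helical state is \emph{balanced} if one of the following holds:
\begin{itemize}
\item[(S1)] $g_-(v)=g_+(-v_1,-v_2,v_3)$ and $e_3=h_3=0$;
\item[(S2)] $g_\pm(v)=g_\pm(v_1,-v_2,-v_3)$ and $e,h\in\R\e_1$.
\end{itemize}

We need some notation. We write $A\lesssim B$ for $A\le CB$, $\jv=(1+|v|^2)^{1/2}$ and $\partial^\alpha=\partial_x^\alpha$. The constants $c,C>0$ may change from line to line. In the velocity variable we use
\[
\langle f,g\rangle_m=\int\jv^{2m}f\cdot g\,dv,\qquad |f|_m^2=\langle f,f\rangle_m,\qquad
|f|^2_{\sigma,m}=\int\jv^{2m-3}\big(|f|^2+|\nabla_vf|^2+|v\times\nabla_vf|^2\big)dv,
\]
and $|U|=|F|_4+|E|+|B|$. With $m_\alpha=m+3(N-|\alpha|)$, we set
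\[
\|U\|_N^2=\sum_{|\alpha|\le N}\int|\partial^\alpha U|^2dx,\quad
\|f\|_{N,m}^2=\sum_{|\alpha|\le N}\int|\partial^\alpha f|_{m_\alpha}^2dx,\quad
\|f\|_{\sigma,N,m}^2=\sum_{|\alpha|\le N}\int|\partial^\alpha f|_{\sigma,m_\alpha}^2dx.
\]
Finally $\|U\|^2_{N,m}=\|F\|^2_{N,m}+\|(E,B)\|^2_{H^N}$ and $\|f\|_N=\|(f,0,0)\|_N$.

The first result is global regularity with no restriction on size.

\begin{theorem}\label{Th1}
Every admissible helical datum generates a unique global smooth solution of \eqref{VML}. This solution is helical for all $t\ge0$.
\end{theorem}

The second result describes the large time behavior.

\begin{theorem}\label{Th2}
Suppose in addition that the datum is balanced and that $|P|<2\rho$. Then for all $N,m,q\in\mathbb N$,
\[
\|U(t)-U_\mu\|_{N,m}\le C(1+t)^{-q},\qquad t\ge0,
\]
where $\mu$ is given by \eqref{mu} and $C$ depends on $N,m,q$ and the datum.
\end{theorem}

In the third result the data have no symmetry.

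\begin{theorem}\label{Th3}
Let $\bar U$ be any of the solutions in Theorem \ref{Th2}. Let $q\ge9$ be an integer, $N=48q+24$ and $m=3q+4$. For every $\eta>0$ there is $\varepsilon>0$ with the following property. Each admissible datum $U_0$ with
\[
\int B_0\,dx=0,\qquad \|U_0-\bar U(0)\|_{N,m}\le\varepsilon
\]
generates a unique global smooth solution $U$ of \eqref{VML}, and
\[
\sup_{t\ge0}\|U(t)-\bar U(t)\|_{N,m}\le\eta,\qquad \|U(t)-U_\mu\|_0\le C(1+t)^{-q},
\]
where $\mu$ is the Maxwellian \eqref{mu} of $U_0$.
\end{theorem}

\begin{remark}
We comment on the scope of these theorems.
\begin{itemize}
\item Condition (S1) allows $g_+=g_-$ to be any axisymmetric profile, such as a strongly anisotropic Gaussian, a ring, or counter-streaming beams, together with arbitrary $e,h\perp\e_3$. The fields \eqref{helical} then include circularly polarized waves and force-free magnetic fields ($\nabla\times B=-kB$). The condition $|P|<2\rho$ restricts neither the amplitude nor the energy. For instance, $P=0$ under (S2).
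\item The threshold $2\rho$ cannot be raised. Let $g_\pm$ be the same Maxwellian with mean velocity $\e_3$, and let $h(t)=R_{-kt}h_0$ and $e=-\e_3\times h$ with $h_0\perp\e_3$. This is a balanced time-periodic solution with $|P|=2\rho+|h_0|^2$.
\item We do not prove global regularity for general large data. For $F_+=F_-$ and $E=B=0$, that problem contains the open regularity problem for the inhomogeneous Landau equation. We also do not prove relaxation for unbalanced helical data. The equality of the masses is essential in Lemma \ref{smooth}. The indices $N,m$ are not optimized.
\end{itemize}
\end{remark}

We now recall earlier work. Building on the energy method of Guo \cite{Guo02,Guo12}, Duan \cite{Duan} constructed global solutions of \eqref{VML} near a Maxwellian in $\R^3$. Lei and Zhao \cite{LZ} weakened his assumptions by means of negative Sobolev norms; see also Wang \cite{Wang}. There are versions with polynomial tails \cite{CDL}, near rarefaction waves \cite{WXYZ}, and for the relativistic system \cite{SG04,DGY}. All these solutions stay close to a global or local Maxwellian. As far as we know, no global regularity theorem for \eqref{VML} was available for large, dynamically evolving fields and particle distributions far from equilibrium.

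Without fields and without dependence on $x$, Guillen and Silvestre \cite{GS} proved that the Landau equation does not blow up, because its Fisher information decreases. Ji \cite{Ji} quantified the dissipation, and convergence to equilibrium is studied in \cite{CDH}. The work closest to Theorem \ref{Th1} is that of Caja-Lopez, Gualdani and Nota \cite{CGN}. They use \cite{GS} to construct large homoenergetic solutions of the inhomogeneous Landau equation, which have no electromagnetic field and have infinite mass. Large smooth solutions are also known for two neighboring models, the Landau-Fermi-Dirac equation \cite{GH} and the collisionless relativistic Vlasov-Maxwell system \cite{OAI}. Helical states are classical in the collisionless theory of plasma waves \cite{LS}.

Under \eqref{helical}, a derivative in $x$ becomes a rotation in $v$, and \eqref{VML} reduces to the system \eqref{red} in $(t,v)$. Three difficulties remain:
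\begin{itemize}
\item The sum $g_++g_-$ does not solve a closed equation, since the Lorentz force pushes the two species in opposite directions. Its Fisher information is therefore not covered by \cite{GS}.
\item The friction on a particle of speed $|v|$ is of order $|v|^{-2}$. Any persistent electric field overcomes it for fast particles, which is the runaway phenomenon \cite{Dreicer,HHJW}. The perturbative theory uses a decay rate for $E$ to control the tails, and the tails to obtain the decay rate. For large data this loop has no starting point.
\item Perturbations without symmetry suffer from the regularity loss of the Maxwell equations, and our large solutions are controlled only in polynomially weighted spaces.
\end{itemize}
The corresponding ideas are as follows.
\begin{itemize}
\item We add to the Fisher information a weighted functional which measures the mixing of the two species. Its dissipation absorbs the Lorentz force (Lemma \ref{smooth}).
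\item We construct weights $\varphi_\pm\sim\jv^m$, depending on the fields, whose derivative along particle trajectories is $O(\jv^{m-3})$ instead of $O(\jv^{m-1})$ (Lemma \ref{NF}). This is exactly the order of the friction. With no smallness at all, the fifth moment then grows at most linearly. This is just enough to keep energy from escaping to infinite velocity. Once the fields are known to tend to zero, friction wins in all higher moments.
\item Near $U_\mu$ we split the perturbation into a polynomial and a Gaussian part, in the manner of Caflisch \cite{Caflisch}; see also \cite{CM}. The Gaussian part solves a linear problem, which we treat by interactive functionals as in \cite{Duan,LZ}.
\end{itemize}

Section 2 collects the basic tools. The a priori estimates occupy Section 3, and the three theorems are proved in Section 4.

\section{Preliminary}

From now on $\nabla=\nabla_v$, $z=v-v_*$, and a star denotes evaluation at $v_*$. With $A=\Phi*G$ and $b=-2(v|v|^{-3})*G$ we have
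\[
Q(G,f)=\nabla\cdot(A\nabla f-bf)=A:\nabla^2f+8\pi Gf.
\]
Let $\sigma(v)$ be the matrix with $\sigma\xi\cdot\xi=\jv^{-3}(|\xi|^2+|v\times\xi|^2)$. For $U=(F,E,B)$, with $F$ of any sign, put
\[
(\N(U)f)_\pm=Q(F_++F_-,f_\pm)\mp(E+v\times B)\cdot\nabla f_\pm.
\]
Given a Maxwellian $\mu$, put
\[
(\mathcal Lf)_\pm=Q(2\mu,f_\pm)+Q(f_++f_-,\mu),\qquad [f]_\ell^2=\int\Big\langle\frac{v-u}{\sqrt T}\Big\rangle^{2\ell}\frac{|f|^2}\mu dv.
\]
Let $\bP$ be the $[\,\cdot\,]_0$-orthogonal projection onto the null space of $\mathcal L$, so that
\begin{equation}\label{macro}
(\bP f)_\pm=\big\{a_\pm+\mathsf b\cdot(v-u)+\mathsf d(|v-u|^2-3T)\big\}\mu.
\end{equation}

The first lemma lists the results that we quote.

\begin{lemma}\label{known}
\begin{itemize}
\item[(i)] (\cite[Section 3]{Sil}) If $G\ge0$, then $\Phi*G\ge c\sigma$. The constant $c>0$ depends only on a positive lower bound for the mass of $G$ and on upper bounds for its mass, energy and entropy $\int G\log G$.
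\item[(ii)] (\cite{GS}, \cite[Theorem 1.1]{Ji}) Let $G>0$ be a Schwartz function such that $\nabla^l\log G$ is bounded for $1\le l\le4$. Put
\[
I=\int G|\nabla\log G|^2,\qquad \mathcal J=\int\jv^{-5}G|\nabla^2\log G|^2,\qquad \Psi=-2\Delta\log G-|\nabla\log G|^2,
\]
so that $\Psi$ is the first variation of $I$. With constants depending on the same bounds as in (i),
\begin{equation}\label{Ji}
\int\Psi\,Q(G,G)\,dv\le-c\mathcal J+C(1+I).
\end{equation}
\item[(iii)] (\cite{Guo02,Guo12,SG08}) For $m,\ell\ge0$,
\begin{equation}\label{coer}
-\int\frac{f\cdot\mathcal Lf}\mu\gtrsim[f-\bP f]^2_{-1/2}+|f-\bP f|^2_{\sigma,m},\qquad
\int\Big\langle\frac{v-u}{\sqrt T}\Big\rangle^{2\ell}\frac{f\cdot\mathcal Lf}\mu\le C[f]^2_{-1/2}.
\end{equation}
\end{itemize}
\end{lemma}

In \cite{Ji}, \eqref{Ji} is stated for $dI/dt$ along the homogeneous equation, and it is proved as an inequality at fixed time. Part (iii) is a weakened form of the usual coercivity estimates for $f/\sqrt\mu$. A translation and a dilation of $v$ show that its constants are locally uniform in $(\rho,u,T)$.

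Next come the estimates with polynomial weights.

\begin{lemma}\label{weighted}
Let $m\ge4$. Then
\begin{align}
|\langle\N(U)f,g\rangle_m|&\lesssim|U|\,|f|_{\sigma,m+3}|g|_{\sigma,m},\label{w1}\\
|\langle\N(U)f,f\rangle_m|&\lesssim|U|\,|f|^2_{\sigma,m}+|E|\,|f|_m^2,\label{w2}\\
\langle Q(2\mu,f),f\rangle_m&\le-c|f|^2_{\sigma,m}+C\int_{|v|\le C}|f|^2dv.\label{w3}
\end{align}
If $F_\pm\ge0$, $\int(F_++F_-)dv\ge\delta$ and $|U|\le1/\delta$, then, with constants depending on $\delta$,
\begin{equation}\label{w4}
\langle\N(U)f,f\rangle_m\le-c|f|^2_{\sigma,m}+C|f|_m^2.
\end{equation}
Finally, with $N\vee4=\max\{N,4\}$,
\begin{equation}\label{comm}
\sum_{|\alpha|\le N}\int\big|\langle[\partial^\alpha,\N(U)]f,\partial^\alpha g\rangle_{m_\alpha}\big|dx\lesssim\|U\|_{N\vee4}\|f\|_{\sigma,N-1,m+3}\|g\|_{\sigma,N,m}.
\end{equation}
For helical $U$ one may replace $N\vee4$ by $N$.
\end{lemma}

\begin{proof}
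Let $G=F_++F_-$. We have $\Phi(z)\xi\cdot\xi=|z|^{-3}|z\times\xi|^2$. For $|z|\ge\jv/2$ this is at most $C\langle v_*\rangle^2\sigma\xi\cdot\xi$. For $|z|\le\jv/2$ we have $\langle v_*\rangle\sim\jv$. The Cauchy-Schwarz inequality thus gives $\Phi*|G|\lesssim|G|_4\sigma$. Write $b=b_1+b_2$, where $b_2$ comes from $|z|\le1$. The same splitting and the Hardy-Littlewood-Sobolev inequality give
\[
|b_1|\lesssim\jv^{-2}|G|_4,\qquad\|\jv^4b_2\|_{L^6}\lesssim|G|_4.
\]
Moreover $\|\jv^{m-3/2}f\|_{L^r}\lesssim|f|_{\sigma,m}$ for $2\le r\le6$. Hence $|bf|_{m+3/2}\lesssim|G|_4|f|_{\sigma,m+1}$. One integration by parts now proves \eqref{w1} for the collision term. For the force, use $|(E+v\times B)\cdot\nabla f|\le|E||\nabla f|+|B||v\times\nabla f|$.

With $\omega=\jv^{2m}$ we have
\[
\langle Q(G,f),f\rangle_m=-\int\omega A\nabla f\cdot\nabla f+\int|f|^2\Big(\frac12A:\nabla^2\omega+b\cdot\nabla\omega+4\pi G\omega\Big).
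\]
The last integral is bounded by $C|G|_4\|\jv^{m-3/2}f\|^2_{L^2\cap L^4}$, and the force contributes at most $C|E||f|^2_m$. This gives \eqref{w2}. Lemma \ref{known}(i) and interpolation of $L^4$ between $L^2$ and $L^6$ give \eqref{w4}. For $G=2\mu$ the last bracket equals $(-4m\rho+o(1))|v|^{2m-3}$ as $|v|\to\infty$, which gives \eqref{w3}.

For \eqref{comm}, apply \eqref{w1} to $\N(\partial^{\alpha'}U)\partial^{\alpha-\alpha'}f$ with $\alpha'\ne0$. Put $\partial^{\alpha'}U$ in $L^\infty_x$ if $|\alpha'|\le2$, and the other factor in $L^\infty_x$ otherwise. After Sobolev embedding, at most $|\alpha|-1$ derivatives fall on $f$, and these carry the weight $m_\alpha+3$ or more. If $U$ is helical, $|\partial^{\alpha'}U|$ does not depend on $x$ and can always be put in $L^\infty_x$.
\end{proof}

The local theory follows in the usual way.

\begin{lemma}\label{local}
Every admissible datum has a unique maximal smooth solution, defined on an interval $[0,t_*)$. If $t_*<\infty$, then $\|U\|_4+\max_x(\int(F_++F_-)dv)^{-1}$ is unbounded on $[0,t_*)$.

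Let $\bar U$ be a smooth solution on $[0,t_0]$ and $N,m\ge4$. If $\varepsilon=\|U(0)-\bar U(0)\|_{N,m}$ is small enough, then $t_*>t_0$ and $\|U-\bar U\|_{N,m}\le C\varepsilon$ on $[0,t_0]$.
\end{lemma}

\begin{proof}
Suppose that $U$ satisfies the hypotheses of \eqref{w4} for all $(t,x)$, and that $(\partial_t+v\cdot\nabla_x-\N(U))f=\N(U')f'$. Lemma \ref{weighted} gives
\begin{equation}\label{energy}
\frac d{dt}\|f\|^2_{N,m}+c\|f\|^2_{\sigma,N,m}\lesssim\|f\|^2_{N,m}+\|U\|^2_{N\vee4}\|f\|^2_{\sigma,N-1,m+3}+\|U'\|^2_{N\vee4}\|f'\|^2_{\sigma,N,m+3}.
\end{equation}
The second term on the right is absent for $N=0$. For $N\ge1$ it is controlled by the dissipation at level $N-1$. The Maxwell equations give $\frac d{dt}\|(E,B)\|^2_{H^N}\lesssim\|U\|_N^2$.

Starting from $U^0=U_0$, define $F^{n+1}\ge0$ by the linear equation $(\partial_t+v\cdot\nabla_x-\N(U^n))F^{n+1}=0$. Define $(E^{n+1},B^{n+1})$ by the Maxwell equations with current $j[F^{n+1}]$. Apply \eqref{energy} to $F^{n+1}-F_0$, with the additional source $-v\cdot\nabla_xF_0$. For small $\tau$, induction on $n$ gives
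\[
\sup_{[0,\tau]}\|U^{n}-U_0\|^2_{4,7}+\int_0^\tau\|F^{n}\|^2_{\sigma,4,7}dt\le C\tau,
\]
and this also keeps the density bounded below. By \eqref{energy}, successive differences then contract in $\|\cdot\|_{4,4}$. The same estimate gives uniqueness.

Suppose that $\|U\|_4$ is bounded and the density is bounded below on a finite time interval. Then \eqref{energy}, applied to difference quotients, bounds all the norms $\|U\|_{N,m}$ by induction on $N$, each step being a linear Gronwall inequality. Velocity derivatives follow by a second induction on their number. Indeed they obey the Leibniz rule on $Q$, and their commutators with $v\cdot\nabla_x$ and $(v\times B)\cdot\nabla$ are first order operators with bounded coefficients. This proves smoothness and the continuation criterion.

The last assertion follows from \eqref{energy} with $f=F-\bar F$, $U'=U-\bar U$, $f'=\bar F$, and a continuity argument.
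\end{proof}

We close this section with the reduced system. By uniqueness, a solution with helical datum is independent of $x_1,x_2$ and invariant under the screw motions which leave the datum invariant. So it has the form \eqref{helical}. With $G=g_++g_-$ and $a_\perp=(a_1,a_2,0)$, the system \eqref{VML} becomes
\begin{equation}\label{red}
\begin{gathered}
\T_\pm g_\pm=Q(G,g_\pm),\qquad \dot e=-kh_\perp-j[g],\qquad\dot h=ke_\perp,\\
\T_\pm=\partial_t-kv_3(\e_3\times v)\cdot\nabla\pm(e+v\times h)\cdot\nabla.
\end{gathered}
\end{equation}
Condition (S1) expresses invariance under charge conjugation combined with translation by $\pi\e_3/k$. Condition (S2) expresses invariance under the rotation of angle $\pi$ about $\e_1$. Both are propagated, so \emph{a balanced solution has $e_3=h_3=0$ for all time}.

By the strong maximum principle, $g_\pm>0$ for $t>0$. Put $M_\ell=\int\jv^\ell G\,dv$, $\mathcal H=\sum_\pm\int g_\pm\log g_\pm\,dv$, and
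\[
D=\frac12\sum_{i,j=\pm}\iint g_ig_{j*}\frac{|z\times(\nabla\log g_i-(\nabla\log g_j)_*)|^2}{|z|^3}dvdv_*.
\]
The vector fields in $\T_\pm$ are divergence free, so $d\mathcal H/dt=-D$. Together with conservation of mass and energy, this yields
\begin{equation}\label{basic}
M_2+|e|+|h|+|\dot e|+\sum_\pm\int g_\pm|\log g_\pm|\le C\quad\text{on }[0,t_*),\qquad\int_0^{t_*}D\,dt\le C.
\end{equation}

\section{A priori estimates}

In the first four lemmas, $(g,e,h)$ solves \eqref{red} on $[0,t_*)$. Constants may depend on $k$, $\rho$, $W$, $\mathcal H(0)$ and the indices, but not on $t$ or $t_*$.

We first extract information from $D$. The averaging argument is that of Desvillettes \cite{Des}, and the exponent $5/3$ was found by Ji \cite{Ji2}. What we need in addition is a decaying remainder in \eqref{L3}, and the tail bound \eqref{tail}.

\begin{lemma}\label{diss}
Let $\mathcal B$ be the ball of radius $2$ centered at $v_0$, and $R=\langle v_0\rangle$. Then
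\begin{equation}\label{L3}
\|\sqrt{g_\pm}\|^2_{H^1(\mathcal B)}\lesssim R^3D+1,\qquad\|G\|_{L^3(\mathcal B)}\lesssim R^{5/3}D+R^{-4/3}.
\end{equation}
For all $R\ge1$, $\ell\ge0$ and Lipschitz functions $\phi$,
\begin{align}
\int_{|v|\ge R}|v|^2G\,dv&\lesssim(M_5D)^{1/2}+R^{-1},\label{tail}\\
\iint_{|z|\le1}\jv^\ell\frac{GG_*}{|z|^2}dvdv_*&\lesssim DM_{\ell+5/3}+M_{\ell-4/3},\label{near}\\
\Big|\int\phi\,Q(G,g_\pm)dv\Big|&\lesssim\|\nabla\phi\|_{L^\infty}(D^{1/2}+D).\label{fric}
\end{align}
\end{lemma}

\begin{proof}
Let $g=g_\pm$, $p=\nabla\log g(v)$ and $X=z\times(p-(\nabla\log G)_*)$. By convexity, $\iint gG_*|z|^{-3}|X|^2\le2D$.

Let $\chi_r$ be a standard cutoff, equal to $1$ on $|v|\le r$ and supported in $|v|\le2r$. Denote by $\mathbb E$ the average in $v_*$ with respect to the probability measure proportional to $\chi_rG$. Put $\bar v=\mathbb Ev_*$, $y=v_*-\bar v$, $\Gamma=\mathbb E\,y\otimes y$ and $\bar X=(\mathbb E|X|^2)^{1/2}$. By \eqref{basic}, half of the mass lies in a fixed ball and cannot concentrate near a plane. So $|\bar v|\le C$ and $c\le\Gamma\le C$, uniformly for large $r$. Also
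\begin{equation}\label{Xbar}
\int\jv^{-3}g\bar X^2dv\le C_rD.
\end{equation}
Integration by parts shows that the $\mathbb E$-moments of $(\nabla\log G)_*$ of order at most two are bounded, and that $\mathbb E[y_l(\nabla\log G)_*]=-\e_l+O(r^{-2})$. Therefore
\[
\mathbb EX=(v-\bar v)\times p+O(\jv),\qquad\mathbb E[y_lX]=-\Gamma\e_l\times p+v\times\e_l+O(1+r^{-2}|v|).
\]
Applying $\e_l\times$ to the second identity and summing over $l$, we get
\[
\big(({\rm tr}\,\Gamma){\rm Id}-\Gamma\big)p=-2v+O(\bar X+1+r^{-2}|v|).
\]
The matrix on the left lies between $c$ and $C$. Fixing $r$ large, we conclude that
\begin{equation}\label{point}
|p|+|v\times p|\lesssim\bar X+\jv,\qquad c|v|^2\le-v\cdot p+C+C|v|\bar X.
\end{equation}

Multiply the second inequality by $g\psi$, where $\psi=\min\{1,|v|/R\}$, and integrate. We have $-\int\psi v\cdot\nabla g\le4\int\psi g\lesssim1/R$. Together with \eqref{Xbar} this gives \eqref{tail}.

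Let $\mathcal B'$ be the ball of radius $3$ about $v_0$, and $R=\langle v_0\rangle$. Since $\int_{\mathcal B'}g\lesssim R^{-2}$, the first inequality in \eqref{point} gives
\[
\int_{\mathcal B'}\big(|\nabla\sqrt g|^2+|v_0\times\nabla\sqrt g|^2+R^2g\big)dv\lesssim R^3D+1.
\]
Let $s$ be the product of $\sqrt g$ with a cutoff adapted to $\mathcal B\subset\mathcal B'$, and choose the first axis along $v_0$. The Sobolev inequality $\|s\|_{L^6}^2\lesssim\prod_{l=1}^3\|\partial_ls\|_{L^2}^{2/3}$ yields $\|s\|^2_{L^6}\lesssim R^{-4/3}(R^3D+1)$. This proves \eqref{L3}.

By the Hardy-Littlewood-Sobolev inequality,
\[
\iint_{\mathcal B\times\mathcal B}\frac{GG_*}{|z|^2}\lesssim\|G\|^2_{L^{3/2}(\mathcal B)}\le\|G\|_{L^1(\mathcal B)}\|G\|_{L^3(\mathcal B)}.
\]
Summing over $v_0\in\mathbb Z^3$ gives \eqref{near}. Finally, the left side of \eqref{fric} is at most $\|\nabla\phi\|_{L^\infty}(2D\iint GG_*/|z|)^{1/2}$, and $\iint GG_*/|z|\lesssim1+D$ by \eqref{near}.
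\end{proof}

The next lemma shows that friction acts on moments even if the weight is not radial and depends on the species.

\begin{lemma}\label{drag}
Let $m\ge4$. Let $\varphi_0$ be smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $m$, with
\begin{equation}\label{sign}
\Phi(v):\nabla^2\varphi_0-4|v|^{-3}v\cdot\nabla\varphi_0<0\qquad(v\ne0).
\end{equation}
If $|\nabla^l(\varphi_\pm-\varphi_0)|\lesssim\jv^{m-1-l}$ for $l\le2$, then
\[
\sum_\pm\int\varphi_\pm Q(G,g_\pm)dv\le-cM_{m-3}+C+CDM_m.
\]
\end{lemma}

\begin{proof}
The left side equals
\[
\sum_{i,j}\iint g_ig_{j*}\big\{\Phi(z):\nabla^2\varphi_i-4|z|^{-3}z\cdot\nabla\varphi_i\big\}dvdv_*.
\]
On the symmetric set $S=\{4|z|\le\jv+\langle v_*\rangle\}$ we have $\jv\sim\langle v_*\rangle$. There we may replace $2\nabla\varphi_i(v)$ by $\nabla\varphi_i(v)-\nabla\varphi_j(v_*)$, which is $O(\jv^{m-2}(1+|z|))$. By \eqref{near}, the contribution of $S$ is at most
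\[
C\iint_SGG_*\jv^{m-2}(|z|^{-1}+|z|^{-2})\lesssim DM_m+M_{m-10/3}+M_{m-4}M_2.
\]
Outside $S$ the braces are $O(\jv^{m-3})$. If $|v|$ is large and $|v_*|\le|v|^{1/2}$, they are at most $-c|v|^{m-3}$ by \eqref{sign}. The remaining $v_*$ carry mass $O(|v|^{-1})$. So the complement of $S$ contributes at most $-cM_{m-3}+C$. The lower moments are absorbed by interpolation.
\end{proof}

Take $\varphi_\pm=\varphi_0=|v|^m$. Since $|\T_\pm\varphi_0|\lesssim\jv^{m-1}$, Gronwall's inequality and \eqref{basic} give
\begin{equation}\label{mom}
M_m(t)\le Ce^{C(t-s)}M_m(s),\qquad0\le s\le t<t_*.
\end{equation}
Now we show that moments control everything else.

\begin{lemma}\label{smooth}
For all $N,m$ there is $\ell$ with the following property. If $0<\tau\le1$ and $M_\ell\le\Lambda$ on $[t-\tau,t]\subset[0,t_*)$, then
\[
\|G(t)\|_{L^3}+\|U(t)\|_{N,m}\le C(N,m,\tau,\Lambda).
\]
\end{lemma}

\begin{proof}
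We take $m\ge4$ and $\ell\ge23$, and let constants depend on $\Lambda$.

\emph{Step 1: the Fisher information.} Define $I,\mathcal J,\Psi$ as in Lemma \ref{known}(ii). We compute as if the logarithmic derivatives of $g_\pm$ were bounded, and justify this in Step 2. Write $G|\nabla\log G|^4=|\nabla\log G|^2\nabla\log G\cdot\nabla G$ and integrate by parts. With the Cauchy-Schwarz inequality and $M_{23}\le\Lambda$, we obtain
\begin{equation}\label{aux}
\int\jv^{-5}G\big(|\nabla\log G|^4+\Psi^2\big)\lesssim\mathcal J+1,\qquad I\le\int\jv^9G|\nabla\log G|^2\lesssim(\mathcal J+1)^{1/2}.
\end{equation}
Put $\theta=g_+/G$ and $\Theta=\int\jv^9G|\nabla\theta|^2$. By \eqref{red}, $\partial_tg_\pm=Q(G,g_\pm)+S_\pm$, where
\[
|S_\pm|\lesssim\jv^2G\big(|\nabla\log G|+|\nabla\theta|\big).
\]
Thus $\partial_tG=Q(G,G)+S_++S_-$, and \eqref{Ji} and \eqref{aux} give
\begin{equation}\label{dI}
\frac{dI}{dt}\le-c\mathcal J+C\Theta+C.
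\end{equation}

To control $\Theta$, consider $\beta=g_+^2/G\le G$. It satisfies
\[
\partial_t\beta=Q(G,\beta)-2GA\nabla\theta\cdot\nabla\theta+2\theta S_+-\theta^2(S_++S_-).
\]
Integrate against $\omega=\jv^{12}$. By Lemma \ref{known}(i), the second term gives at most $-c\Theta$. The terms with $S_\pm$ give at most $\frac c2\Theta+C(\mathcal J+1)^{1/2}$. For the first term, the Hardy-Littlewood-Sobolev, H\"older and Sobolev inequalities give
\[
\int\beta(A:\nabla^2\omega+2b\cdot\nabla\omega)\lesssim M_{11}+\|\jv^{11}G\|_{L^{3/2}}\|G\|_{L^{3/2}}\lesssim1+M_{22}^{1/2}\|G\|_{L^3}\lesssim1+I.
\]
Hence $\frac d{dt}\int\omega\beta+c\Theta\lesssim(\mathcal J+1)^{1/2}$. Let $Z=I+C_1\int\omega\beta$ with $C_1$ large. By \eqref{aux}, \eqref{dI} and $\int\omega\beta\le\Lambda$,
\[
\frac{dZ}{dt}\le-c\mathcal J+C\le-c'Z^2+C'.
\]
Therefore $\|G\|_{L^3}\lesssim I\le C(\tau,\Lambda)$ on $[t-\tau/2,t]$.

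\emph{Step 2: justification.} Let $\psi_0(v)$ be the supremum of $\sum_\pm\sum_{l\le4}|\nabla^lg_\pm|$ over $[t-\tau,t]\times\{|v'-v|\le1\}$, and let $\psi=\psi_0*\exp(-\jv)$. Then $\psi$ is a positive Schwartz function, and $|\nabla^l\psi|+|\nabla^lg_\pm|\le C'\psi$ for $l\le4$. Here $C'$ may depend on the solution.

The functions $g^\epsilon_\pm=g_\pm+\epsilon\psi$ have bounded logarithmic derivatives up to order four. They solve the first equation of \eqref{red} up to errors bounded by $C'\epsilon\jv^2\psi$. Since $g^\epsilon_\pm\ge\epsilon\psi$, these errors add at most $C'\epsilon\int\jv^{14}\psi$ to the inequalities of Step 1. So Step 1 applies to $g^\epsilon$ for small $\epsilon$, with constants independent of $C'$, and we let $\epsilon\to0$.

\emph{Step 3: derivatives.} For $4m'\le\ell$ we have $|g_\pm|_{m'}\le\|G\|_{L^3}^{3/4}M_{4m'}^{1/4}\le C$ on $[t-\tau/2,t]$. The density equals $2\rho$. So \eqref{energy} holds for $f=F$, with $U'=0$ and with $\|U\|_N$ in place of $\|U\|_{N\vee4}$. For $N=0$ it bounds $\int\|F\|^2_{\sigma,0,m'}dt$.

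For a helical function, $\partial_{x_3}=-k(\e_3\times v)\cdot\nabla$. Hence $\|F\|_{N,m}\lesssim\|F\|_{\sigma,N-1,m+5}$. Suppose that $a=1+\|F\|^2_{\sigma,N-1,m+5}$ has bounded integral on $[t-\tau',t]$. Then so does $y=1+\|F\|^2_{N,m}$, and
\[
\dot y+c\|F\|^2_{\sigma,N,m}\lesssim ay,
\]
because the fields are bounded in every $H^N$ by \eqref{basic}. It follows that $\sup y$ and $\int\|F\|^2_{\sigma,N,m}$ are bounded on $[t-\tau'/2,t]$. Induction on $N$ completes the proof.
\end{proof}

The bound \eqref{mom} is of no use as $t\to\infty$. The following lemma replaces it, and is the main estimate of the paper.

\begin{lemma}\label{NF}
Suppose that $e_3=h_3=0$ for all $t$, and let $m\ge4$. There is a functional $\mathcal M_m(t)$, comparable to $M_m(t)$ uniformly in $t$, such that
\begin{equation}\label{key}
\frac d{dt}\mathcal M_m+\big(c-C\gamma(t)\big)M_{m-3}\le C+CD\mathcal M_m,\qquad\gamma=|e|+|h|+\int\jv^2|g_+-g_-|dv.
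\end{equation}
\end{lemma}

\begin{proof}
Identify the plane $\e_3^\perp$ with $\mathbb C$, so that $e,h\in\mathbb C$. Put $\zeta=v_1+iv_2$, and let $w=\zeta-h/k$ be the transverse canonical momentum. We construct the weight for $\T=\T_+$. The weight for $\T_-$ is obtained by changing the signs of $e$ and $h$. Since $\T\zeta=-ikv_3\zeta+e+iv_3h$ and $\dot h=ke$, we have
\begin{equation}\label{char}
\T w=-ikv_3w,\qquad\T v_3=\im(\bar wh).
\end{equation}
So $|w|$ is conserved along trajectories. We shall correct $v_3^2$ where the phase of $w$ rotates fast, and use a weight which ignores $v_3$ elsewhere.

\emph{Step 1: the leading weight.} Choose an even smooth function $0\le\vartheta\le1$, supported in $ms^2\le1/4$, with $|s\vartheta'(s)|\le1/2$ and $\vartheta=1$ on $[-2\delta,2\delta]$. This is possible for small $\delta>0$. Define
\[
\kappa(0)=1,\qquad\kappa'(s)=-ms(1-s^2)^{m/2-1}\vartheta(s),\qquad\varphi_0(v)=|v|^m\kappa(v_3/|v|).
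\]
Then $\varphi_0$ depends only on $|\zeta|$ and $|v_3|$, and $\varphi_0=|\zeta|^m$ for $|v_3|\le2\delta|v|$. We have $\kappa\ge7/8$ and
\[
((1-s^2)\kappa')'=-m(1-s^2)^{m/2}(\vartheta+s\vartheta')+m^2s^2(1-s^2)^{m/2-1}\vartheta\le3m/4.
\]
The left side of \eqref{sign} equals $|v|^{m-3}\{((1-s^2)\kappa')'-2m\kappa\}\le-m|v|^{m-3}$. So \eqref{sign} holds.

\emph{Step 2: the normal form.} We work in the region $|v_3|\ge\delta|v|/2$, $|v|\ge R_1$, with $R_1$ large. Let $Y=Y_0+Y_1+Y_2$, where
\[
Y_0=v_3^2+\frac2k\re(\bar wh),\qquad
Y_1=-\frac{2\im(\bar we)}{kv_3}-\frac{2\re(\bar w\dot e)}{k^2v_3^2},\qquad
Y_2=\frac{\im(\bar w^2eh)}{2k^2v_3^3}-\frac{|w|^2|h|^2}{2k^2Y_0}.
\]
Put $\gamma_1=|e|+|\dot e|+|\ddot e|$. For any $a(t)$ we have $\T(\bar wa)=ikv_3\bar wa+\bar w\dot a$. With \eqref{char} and \eqref{basic}, this gives
\begin{align*}
\T Y_0&=2\re(\bar we),\\
\T Y_1&=-2\re(\bar we)+\frac{2\im(\bar we)\im(\bar wh)}{kv_3^2}+O(\gamma_1|v|^{-1}),\\
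\T Y_2&=\frac{\re(\bar w^2eh)-|w|^2\re(e\bar h)}{kv_3^2}+O(\gamma_1|v|^{-1}).
\end{align*}
Since $2\im a\,\im b=\re(a\bar b)-\re(ab)$, the explicit terms cancel, and
\begin{equation}\label{TY}
|\T Y|\lesssim\gamma_1|v|^{-1}.
\end{equation}
Moreover $|\nabla^l(\sqrt Y-|v_3|)|\lesssim|v|^{-l}$ for all $l\ge0$, uniformly in $t$, because $e,h,\dot e$ are bounded.

\emph{Step 3: the corrected weight.} For $|v|\ge R_1$ put
\[
\tilde\varphi=|w|^m\quad\text{if }|v_3|\le\delta|v|,\qquad\tilde\varphi=\varphi_0(w,\sqrt Y)\quad\text{if }|v_3|\ge\delta|v|/2.
\]
For large $R_1$ the two definitions agree on the overlap. Let $\varphi_+=(1-\chi_{R_1})\tilde\varphi+\chi_{R_1}$. Then $\varphi_+$ is comparable to $\jv^m$ and satisfies the hypothesis of Lemma \ref{drag}, uniformly in $t$. Since $\T|w|^2=0$, \eqref{TY} gives
\[
|\T\varphi_+|\lesssim\gamma_1\jv^{m-3}+1.
\]
Hence $\mathcal M_m=\sum_\pm\int\varphi_\pm g_\pm$ satisfies
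\[
\frac d{dt}\mathcal M_m\le(C\gamma_1-c)M_{m-3}+C+CD\mathcal M_m.
\]

It remains to estimate $\gamma_1$. With $j=\int\zeta(g_+-g_-)$ we have $\dot e=-kh-j$, $\ddot e=-k^2e-dj/dt$, and
\[
\frac{dj}{dt}=-ik\int v_3\zeta(g_+-g_-)+\int(e+iv_3h)G+\int\zeta\,Q(G,g_+-g_-).
\]
By \eqref{fric}, $\gamma_1\lesssim\gamma+D^{1/2}+D$. Finally $CD^{1/2}\le c/2+C'D$, and \eqref{key} follows.
\end{proof}

The last lemma of this section involves no symmetry. Fix a Maxwellian $\mu$ with $|u|<1$, and put $\bE=E+u\times B$ and $\bB=B-u\times E$. The linearization of \eqref{VML} at $U_\mu$ is
\begin{equation}\label{lin}
(\partial_t+v\cdot\nabla_x)f_\pm=(\mathcal Lf)_\pm\pm\frac1T\bE\cdot(v-u)\mu,\qquad\partial_tE=\nabla_x\times B-j[f],\qquad\partial_tB=-\nabla_x\times E.
\end{equation}
We write it as $\partial_tV=\mathbb LV$ for $V=(f,E,B)$. With $\Pi f=\bP\int f\,dx$, it preserves the constraints
\begin{equation}\label{constr}
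\nabla_x\cdot E=\varrho[f],\qquad\nabla_x\cdot B=0,\qquad\int B\,dx=0,\qquad\Pi f=0.
\end{equation}
Set $[V]^2_{n,\ell}=\sum_{|\alpha|\le n}\int[\partial^\alpha f]_\ell^2dx+\|(E,B)\|^2_{H^n}$.

\begin{lemma}\label{linear}
If $V$ satisfies \eqref{constr}, then for all integers $n\ge0$ and $q\ge1$,
\[
[e^{t\mathbb L}V]_{n,0}\lesssim[V]_{n,0},\qquad[e^{t\mathbb L}V]_{0,0}\lesssim(1+t)^{-q}[V]_{12q+6,q}.
\]
The constants are locally uniform in $\rho>0$, $|u|<1$, $T>0$.
\end{lemma}

\begin{proof}
Consider one Fourier mode $\xi$. Put $\lambda=\langle\xi\rangle$, $\tilde v=v-u$, $\nu=[f-\bP f]_{-1/2}$, $\varrho=\varrho[f]$ and $J=\int\tilde v(f_+-f_-)$. A prime denotes $\partial_t+iu\cdot\xi$. By \eqref{constr}, the Maxwell equations read
\[
E'=i\xi\times\bB-J,\qquad B'=-i\xi\times\bE.
\]
Since $|u|<1$, the quantity $\mathcal E=T[f]_0^2+\re(\bar E\cdot\bE+\bar B\cdot\bB)$ is comparable to $[f]_0^2+|E|^2+|B|^2$. By \eqref{coer},
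\begin{equation}\label{dE}
\frac{d\mathcal E}{dt}=2T\re\int\frac{\bar f\cdot\mathcal Lf}\mu\le-c\nu^2.
\end{equation}
This gives the first estimate.

The vector $Y=(\bP f,E,B)$ satisfies $Y'=\mathbb AY+O(\lambda\nu)$, where
\[
\mathbb AY=\big(-\bP(i\xi\cdot\tilde v\,\bP f),\ i\xi\times\bB,\ -i\xi\times\bE\big).
\]
Let $^\circ$ denote the traceless part of a matrix. Let $Z_0$ consist of $J$ and of the moments of $f_++f_-$ against $(\tilde v\otimes\tilde v)^\circ$ and $\tilde v(|\tilde v|^2-5T)$. These moments vanish on $\bP f$, so $|Z_0|\lesssim\nu$. In the notation \eqref{macro}, equation \eqref{lin} gives $Z_0'=Z_1+O(\lambda\nu)$ with
\[
Z_1=\mathbb CY:=\big(2\rho\bE-iT\xi\varrho,\ -2i\rho T^2(\xi\otimes\mathsf b+\mathsf b\otimes\xi)^\circ,\ -20i\rho T^3\xi\,\mathsf d\big).
\]
Put $Z_2=\mathbb C\mathbb AY$. We claim that
\begin{equation}\label{Kal}
|Y|\lesssim|Z_1|+|Z_2|.
\end{equation}
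For $\xi=0$ this is clear, because $Y=(0,E,0)$. Let $\xi\ne0$, so that $|\xi|\ge2\pi/L$. Then $Z_1$ controls $\mathsf b$ and $\mathsf d$. The $\mathsf b$-component of $\mathbb AY$ is $-i\xi(\frac{a_++a_-}2+2T\mathsf d)$, so $Z_1$ and $Z_2$ control $a_++a_-$. Next, $|\xi\times\bE|\lesssim|\xi||Z_1|$. The first component of $Z_2$ is $2i\rho(\xi\times\bB-u\times(\xi\times\bE))$, so $|\xi\times\bB|\lesssim|\xi|(|Z_1|+|Z_2|)$. Using $i\xi\cdot E=\varrho$ and $\xi\cdot B=0$, we get
\[
(1-|u|)(|E|^2+|B|^2)\le\re(\bar E\cdot\bE+\bar B\cdot\bB)\le-\frac T{2\rho}|\varrho|^2+C(|E|+|B|)(|Z_1|+|Z_2|).
\]
As $\varrho=\rho(a_+-a_-)$, this proves \eqref{Kal}.

We also have $Z_1'=Z_2+O(\lambda^2\nu)$ and $|Z_2'|\lesssim\lambda^3(|Y|+\nu)$. For small $\kappa_1>0$, the functional $\mathcal I=-\re(\bar Z_0\cdot Z_1+\kappa_1\lambda^{-6}\bar Z_1\cdot Z_2)$ therefore satisfies
\[
|\mathcal I|\lesssim\lambda\mathcal E,\qquad\frac{d\mathcal I}{dt}\le-c\lambda^{-6}|Y|^2+C\lambda^6\nu^2.
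\]
For small $\kappa_2>0$, the sum $\tilde{\mathcal E}=\mathcal E+\kappa_2\lambda^{-6}\mathcal I$ is comparable to $\mathcal E$, and \eqref{dE} gives
\[
\frac{d\tilde{\mathcal E}}{dt}+c\lambda^{-12}\mathcal D\le0,\qquad\mathcal D=[f]^2_{-1/2}+|E|^2+|B|^2.
\]
By \eqref{coer}, $\frac d{dt}[f]_q^2\le C\mathcal D$. Hence $[f]_q^2+\mathcal E\le\mathcal W:=C\lambda^{12}([f]_q^2+\mathcal E)|_{t=0}$ for all $t$. H\"older's inequality gives $\mathcal D\gtrsim\tilde{\mathcal E}^{1+1/(2q)}\mathcal W^{-1/(2q)}$. Thus $\tilde{\mathcal E}\lesssim\mathcal W(1+\lambda^{-12}t)^{-2q}$, and we sum over $\xi$.
\end{proof}

\section{The proofs of the main results}

\begin{proof}[Proof of Theorem \ref{Th1}]
Suppose that $t_*<\infty$. By \eqref{mom}, every moment is bounded on $[0,t_*)$. Lemma \ref{smooth} with $\tau=\min\{1,t_*/2\}$ then bounds $\|U\|_4$ on $[\tau,t_*)$. The density is identically $2\rho$. This contradicts Lemma \ref{local}.
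\end{proof}

For Theorem \ref{Th2}, we first identify the limit.

\begin{lemma}\label{conv}
Under the assumptions of Theorem \ref{Th2},
\[
|e|+|h|+\sum_\pm\int\jv^2|g_\pm-\mu|dv\to0\qquad\text{as }t\to\infty.
\]
\end{lemma}

\begin{proof}
Use \eqref{key} with $m=5$. Since $\gamma$ and $M_2$ are bounded and $D$ is integrable,
\begin{equation}\label{M5}
M_5(t)\lesssim1+t.
\end{equation}
Since $D$ is integrable and $\sum1/n=\infty$, there are $t_n\to\infty$ with $t_n\int_{t_n}^{t_n+1}D\,dt\to0$. For $s\in[0,1]$ write $g^n(s)=g(t_n+s)$, and define $e^n,h^n,D^n$ likewise. Along a subsequence, $t_nD^n(s)\to0$ for almost every $s$.

By \eqref{fric}, the collision terms, tested against any $\phi\in C_c^\infty(\R^3)$, tend to zero in $L^1(0,1)$. We use \eqref{basic} and the Dunford-Pettis and Arzel\`a-Ascoli theorems to extract a further subsequence. Along it, $g^n(s)\rightharpoonup g^\infty(s)$ in $L^1(\jv dv)$ for every $s$, and $(e^n,h^n)\to(e^\infty,h^\infty)$ uniformly. The limit solves \eqref{red} without the collision term.

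Fix $s$ with $t_nD^n(s)\to0$. By \eqref{L3}, $\sqrt{g^n_\pm}$ converges weakly in $H^1_{\rm loc}$, and $g^n_\pm$ converges strongly in $L^2_{\rm loc}$. By \eqref{tail} and \eqref{M5},
\[
\limsup_{n\to\infty}\int_{|v|\ge R}|v|^2g_\pm^n\,dv\lesssim1/R.
\]
So $g^n(s)\to g^\infty(s)$ in $L^1(\jv^2dv)$, and no energy is lost. Since $D^n(s)\to0$, we also have
\[
z\times(\nabla-\nabla_*)\sqrt{g_i^\infty g^\infty_{j*}}=0,\qquad i,j=\pm.
\]
This is the equality case of the H-theorem. Thus $g_\pm^\infty(s)$ are Maxwellians with a common temperature and a common mean velocity $u^\infty(s)$. Both have mass $\rho$, so they coincide.

Adding the two limit equations gives $g_\pm^\infty(s,v)=g_\pm^\infty(s_0,R_{k(s-s_0)v_3}v)$. For $s\ne s_0$, this twist maps a Maxwellian to a Maxwellian only if $u^\infty_\perp=0$. So $u^\infty=\upsilon\e_3$ and $g^\infty$ does not depend on $s$. Subtracting the two equations gives $e^\infty+u^\infty\times h^\infty=0$, that is, $e^\infty=-i\upsilon h^\infty$. The limit current vanishes, so $\dot e^\infty=-kh^\infty$ and $\dot h^\infty=ke^\infty$. Together with conservation of momentum, this gives
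\[
(1-\upsilon^2)h^\infty=0,\qquad P=\upsilon(2\rho+|h^\infty|^2)\e_3.
\]
Since $|P|<2\rho$, we get $|\upsilon|<1$, and then $e^\infty=h^\infty=0$. Conservation of energy now shows that $g_\pm^\infty=\mu$.

We pass to the limit in the entropy at the same $s$. One has $g\log g\le10g\log\jv+\jv^{-10}g^3$. By \eqref{basic} and \eqref{L3}, the integral of the right side over $|v|\ge R$ tends to zero as $R\to\infty$, uniformly in $n$. Hence $\limsup_n\mathcal H(t_n+s)\le2\int\mu\log\mu$. On the other hand, the conservation laws give
\[
\mathcal H(t)-2\int\mu\log\mu=\sum_\pm\int g_\pm\log\frac{g_\pm}\mu+\frac{|e|^2+|h|^2-2u\cdot(e\times h)}{2T}.
\]
The left side is nonincreasing and the right side is nonnegative, so both tend to zero. As $|u|<1$, we get $e,h\to0$. The Csisz\'ar-Kullback inequality gives $g_\pm\to\mu$ in $L^1$. Finally $\int|v|^2G=W-|e|^2-|h|^2\to2\int|v|^2\mu$, so the convergence holds with the weight $\jv^2$.
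\end{proof}

A second use of \eqref{key} upgrades this convergence along a sequence of times. We need the inequality
\begin{equation}\label{interp}
\|V\|^2_{N,m}\lesssim\|V\|_{L^2}\|V\|_{2N,2m},
\end{equation}
which follows by integrating by parts in $x$.

\begin{lemma}\label{times}
Under the assumptions of Theorem \ref{Th2}, $\liminf_{t\to\infty}\|U(t)-U_\mu\|_{N,m}=0$ for all $N,m$.
\end{lemma}

\begin{proof}
Let $\ell$ be the index which Lemma \ref{smooth} assigns to $(2N,2m)$, and apply \eqref{key} with exponent $\ell+3$. By Lemma \ref{conv}, $\gamma\to0$. So for large $t$,
\[
\frac d{dt}\mathcal M_{\ell+3}+cM_\ell\le C+CD\mathcal M_{\ell+3}.
\]
Since $D$ is integrable, $\int_0^tM_\ell\lesssim1+t$. Hence $M_\ell(s_n)$ is bounded along a sequence $s_n\to\infty$. By \eqref{mom} and Lemma \ref{smooth}, $\|G\|_{L^3}$ and $\|U\|_{2N,2m}$ are bounded at the times $s_n+1$. At these times $U\to U_\mu$ in $L^2$, by Lemma \ref{conv} and interpolation between $L^1$ and $L^3$. We conclude by \eqref{interp}.
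\end{proof}

The last lemma shows that any solution which comes this close to its equilibrium is captured by it.

\begin{lemma}\label{capture}
Let $q\ge9$ be an integer, $N=48q+24$ and $m=3q+4$. Let $\mathcal K$ be a compact subset of $\{\rho>0,\ |u|<1,\ T>0\}$. There is $\varepsilon_1>0$ with the following property. Let $U_0$ be admissible with $\int B_0\,dx=0$, and let its Maxwellian \eqref{mu} have parameters in $\mathcal K$. If $\varepsilon:=\|U_0-U_\mu\|_{N,m}\le\varepsilon_1$, then the solution is global and
\[
\|U(t)-U_\mu\|_{N,m}\lesssim\varepsilon,\qquad\|U(t)-U_\mu\|_0\lesssim\varepsilon(1+t)^{-q}.
\]
\end{lemma}

\begin{proof}
Put $V=(f,E,B)=U-U_\mu$ and $a=12q+6=N/4$.

\emph{Step 1: the splitting.} By \eqref{w3}, there is $\chi\in C_c^\infty(\R^3)$, $\chi\ge0$, such that
\[
\langle Q(2\mu,\phi)-\chi\phi,\phi\rangle_\ell\le-c|\phi|^2_{\sigma,\ell}\qquad\text{for all }\ell\in\tfrac12\mathbb N\cap[4,m+3N].
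\]
Write $f=f^1+f^2$, where
\begin{align}
(\partial_t+v\cdot\nabla_x)f^1&=Q(2\mu,f^1)-\chi f^1+\N(V)f,&f^1(0)&=f(0),\label{f1}\\
(\partial_t+v\cdot\nabla_x)f^2&=Q(2\mu,f^2)+\chi f^1+\N(V)(\mu,\mu),&f^2(0)&=0.\label{f2}
\end{align}
Given $V$, these are linear equations, and the sum of their solutions is $f$ by uniqueness. The source in \eqref{f2} has finite norms $[\,\cdot\,]_{n,\ell}$, hence so does $f^2$. Define
\[
X_n=\|f^1\|_n+[(f^2,E,B)]_{n,0}\gtrsim\|V\|_n,\qquad Y_n=\|f^2\|_{\sigma,n,m+3N+3}.
\]
We work on a time interval on which the a priori assumption
\begin{equation}\label{boot}
X_N(t)+(1+t)^qX_0(t)\le\delta
\end{equation}
holds with $\delta$ small. All time integrals are restricted to this interval.

Equation \eqref{f2} is the first equation of \eqref{lin} with the source $S_\pm=\chi f^1_\pm+Q(f^1_++f^1_-,\mu)$, and $[S]_q\lesssim|f^1|_4$. By \eqref{coer}, $\frac d{dt}[(f^2,0,0)]^2_{n,0}+cY_n^2\lesssim X_n^2$. Interpolating in \eqref{boot}, we obtain
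\begin{equation}\label{XY}
X_n(t)^2+\int_t^{t+1}Y_n^2\,ds\lesssim\delta^2(1+t)^{-2q(1-n/N)},\qquad0\le n\le N.
\end{equation}

\emph{Step 2: the polynomial part.} Let $n\in\{a,N\}$, and let $\ell\in[4,m]$ be a multiple of $1/2$. In \eqref{f1}, we estimate $\N(V)f^1$ by \eqref{w2} and \eqref{comm}, and absorb the terms $C\delta\|f^1\|^2_{\sigma,n,\ell}$. We estimate $\N(V)f^2$ by \eqref{w1}, placing the factor with fewer derivatives in $L^\infty_x$. This gives
\begin{equation}\label{f1e}
\frac d{dt}\|f^1\|^2_{n,\ell}+c\|f^1\|^2_{\sigma,n,\ell}\lesssim X_2\|f^1\|^2_{n,\ell}+r_n^2,\qquad r_n=X_nY_{n/2+2}+X_{n/2+2}Y_n.
\end{equation}
Note that $a/2+2\le a=N/4$ and $N/2+2\le2N/3$. By \eqref{XY}, $X_2$ is integrable in time, and
\[
\int_t^{t+1}r_a^2\lesssim\delta^4(1+t)^{-3q},\qquad\int_t^{t+1}r_N^2\lesssim\delta^4(1+t)^{-6}.
\]
For $i=0,1,2,\dots$ in turn, multiply \eqref{f1e} with $\ell=m-3i/2$ by $(1+t)^i$. The extra term $i(1+t)^{i-1}\|f^1\|^2_{n,\ell}$ is controlled by the dissipation at the previous step, since $\|f^1\|_{n,\ell}\le\|f^1\|_{\sigma,n,\ell+3/2}$. We stop at $i=2q$ for $n=a$, and at $i=4$ for $n=N$. The result is
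\begin{equation}\label{f1d}
\|f^1\|_{N,m}+(1+t)^2\|f^1\|_N+(1+t)^q\|f^1\|_a\lesssim\varepsilon+\delta^2.
\end{equation}

\emph{Step 3: the Gaussian part.} Let $E^1=\nabla_x\Delta_x^{-1}\varrho[f^1]$, where $\Delta_x^{-1}$ acts on the nonzero modes. Since $\int\varrho[f]dx=0$, the vector $\tilde V=(f^2-\Pi f^2,E-E^1,B)$ satisfies \eqref{constr}. Hence so does $\Sigma=\partial_t\tilde V-\mathbb L\tilde V$. The components of $\Sigma$ are
\[
(S-\Pi S)_\pm\pm\frac1TE^1\cdot(v-u)\mu,\qquad-j[f^1]+u\int\varrho[f^1]dx-\partial_tE^1,\qquad0.
\]
Since $\partial_t\varrho[f^1]=-\nabla_x\cdot j[f^1]-\varrho[\chi f^1]$, we have $[\Sigma]_{n,q}\lesssim\|f^1\|_n$. Also $[\tilde V(0)]_{N,q}\lesssim\varepsilon$. Lemma \ref{linear}, Duhamel's formula and \eqref{f1d} give
\[
[\tilde V]_{N,0}+(1+t)^q[\tilde V]_{0,0}\lesssim\varepsilon+\delta^2.
\]
By the choice \eqref{mu} of $\mu$ and the conservation laws, $[\Pi f^2]_0\lesssim\|f^1\|_0+\|(E,B)\|^2_{L^2}$.

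Altogether, the left side of \eqref{boot} is at most $C_0(\varepsilon+\delta^2)$. Take $\delta=4C_0\varepsilon$ and $\varepsilon_1$ small. By continuity, \eqref{boot} then holds on $[0,t_*)$. In particular $\|V\|_4$ stays small and the density stays above $\rho$, so $t_*=\infty$ by Lemma \ref{local}. The stated bounds follow from \eqref{boot}, \eqref{f1d} and $\|f^2\|_{N,m}\lesssim X_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
A balanced state has $\int B\,dx=0$. Given $N,m,q$, choose $q'\ge\max\{9,2q\}$ so large that $N'=48q'+24\ge2N$ and $m'=3q'+4\ge2m$. By Lemma \ref{times}, Lemma \ref{capture} applies with these indices from some time $t_0$ on. So $\|U-U_\mu\|_{2N,2m}$ is bounded and $\|U-U_\mu\|_0\lesssim(1+t)^{-2q}$. The conclusion follows from \eqref{interp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Let $\bar\mu$ be the Maxwellian of $\bar U$. Let $\mathcal K$ be a compact neighborhood of its parameters as in Lemma \ref{capture}, and let $0<\varepsilon_2\le\varepsilon_1/2$. By Lemma \ref{times}, there is $t_0$ with $\|\bar U(t_0)-U_{\bar\mu}\|_{N,m}\le\varepsilon_2$.

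If $\varepsilon$ is small, Lemma \ref{local} shows that $U$ exists on $[0,t_0]$, with $\|U-\bar U\|_{N,m}\le C\varepsilon$ there. The parameters of $\mu$ lie in $\mathcal K$, and $\|U_\mu-U_{\bar\mu}\|_{N,m}\le C\varepsilon$. Decreasing $\varepsilon$, we get $\|U(t_0)-U_\mu\|_{N,m}\le2\varepsilon_2$. Now apply Lemma \ref{capture} to $U$ and to $\bar U$ from the time $t_0$. It gives global existence and decay of $U$, and $\|U-\bar U\|_{N,m}\le C'\varepsilon_2+C\varepsilon$ for $t\ge t_0$, with $C'$ independent of $t_0$. It remains to choose first $\varepsilon_2$ and then $\varepsilon$ small in terms of $\eta$.
\end{proof}

\end{document}
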